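\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dx}{\,\mathrm{d}x}

\title{Minimal elastic networks via Wirtinger's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dall'Acqua, Novaga and Pluda that the sum of elastic energy and length attains its minimum among networks of three curves meeting at two junctions with equal angles. Wirtinger's inequality shows that the two junctions stay apart along a minimizing sequence, so that the direct method applies. The proof uses neither the classification of elasticae nor elliptic integrals, and it works in every dimension.
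\end{abstract}

\section{Introduction}

This paper concerns Theta--networks: triples $\Gamma=\{\gamma^1,\gamma^2,\gamma^3\}$ of regular $H^2$ curves that join the same two points and meet there at angles of $120$ degrees. We wish to minimize in this class the energy
\[
F_\alpha(\Gamma):=\sum_{i=1}^3\int_{\gamma^i}\left(|k|^2+\alpha\right)\ds\,,\qquad \alpha>0,
\]
where $k$ is the curvature and $s$ the arclength. By scaling one may take $\alpha=1$. The difficulty is that an energy bound alone does not prevent one curve from shrinking to a point. The other two then become \emph{drops}, that is, curves with coinciding endpoints, and the limit is no longer a Theta--network.

\smallskip

Let us recall what is known. Existence of a minimizer in the plane is the main result of Dall'Acqua, Novaga and Pluda~\cite[Theorem 4.10]{DNP}. They solve a relaxed problem and an auxiliary problem for drops, and they identify the optimal drop as half of the ``Figure Eight'' through the classification of closed elasticae~\cite{LS}. Its energy, about $10.60$, is evaluated numerically in~\cite{DP}. Two drops thus cost more than the standard double bubble.

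Miura~\cite{M} gave a proof without numerics which is valid in $\R^n$. It rests on a sharp inequality for drops, again obtained from a classification of elasticae, and on properties of elliptic integrals. His approach was extended to the $p$--elastic energy in~\cite{MY,GM}, and degenerations of general networks are studied in~\cite{DPP}. There are also earlier, non-sharp estimates for closed curves with multiple points, due to Polden, von der Mosel and Wheeler (see the introduction of~\cite{M}). They correspond to an energy of $8$ per drop, which is too small for the comparison with the double bubble.

\smallskip

We keep two ideas from~\cite{DNP}: at most one curve can be very short, and the double bubble is a good competitor. Our contribution is to replace the whole study of the optimal drop by the estimate
\[
d\geq \frac{\pi}{4}L-\frac{1}{\pi^3}L^2E\,,
\]
valid for any curve with length $L$, elastic energy $E=\int|k|^2\ds$ and endpoints at distance $d$. To prove it, we bound the cosine from below by a parabola and apply Wirtinger's inequality. The estimate gives every drop an energy of at least $\pi^2$. This is not sharp, but it suffices, because
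\[
F_1(\text{double bubble of radius }1)=\frac{16\pi}{3}+\sqrt3<19<2\pi^2\,.
\]
Since the estimate also covers $d>0$, it bounds the distance between the junctions directly. We therefore need no degenerate networks, no relaxed functional and no Euler--Lagrange equation to prove existence.

\medskip

The paper is organized as follows. Section~\ref{basic} fixes the notation, and Section~\ref{existence} contains the entire existence proof (Theorem~\ref{main}). The rest consists of complements. In Section~\ref{properties} we recover the smoothness and injectivity of the curves of a minimizer, with the help of a form of Fenchel's theorem proved in the Appendix. In Section~\ref{general} we comment on unequal angles.

\section{Notation and preliminary definitions}\label{basic}

Fix $n\geq2$; the setting of~\cite{DNP} is $n=2$. A \emph{curve} is a map $\gamma:[0,1]\to\R^n$ of class $H^2$ whose derivative vanishes nowhere. We write $\tau=\partial_s\gamma$ for its unit tangent and $k=\partial_s\tau$ for its curvature vector, and we set
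\[
L(\gamma):=\int_\gamma 1\ds\,,\qquad E(\gamma):=\int_\gamma|k|^2\ds\,,\qquad F(\gamma):=E(\gamma)+L(\gamma)\,.
\]
These quantities do not depend on the parametrization. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_\gamma|k|\ds\leq\sqrt{E(\gamma)L(\gamma)}\leq\tfrac12F(\gamma)\,.
\end{equation}
Let $\angle(u,w)\in[0,\pi]$ denote the angle between two nonzero vectors. As a function of arclength, $\tau$ moves on the unit sphere with speed $|k|$, so that
\begin{equation}\label{angle}
\angle\big(\tau(s_1),\tau(s_2)\big)\leq\Big|\int_{s_1}^{s_2}|k|\ds\Big|\,.
\end{equation}
We shall use Wirtinger's inequality in the following form, which is seen by expanding $\theta$ in the functions $\cos(m\pi s/L)$, $m\geq1$:
\begin{equation}\label{wirt}
\int_0^L\theta^2\ds\leq\frac{L^2}{\pi^2}\int_0^L(\theta')^2\ds\qquad\text{for all }\theta\in H^1(0,L)\text{ with mean zero.}
\end{equation}

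\subsection*{Theta--networks}

\begin{defn}
A \emph{Theta--network} is a triple of curves $\Gamma=\{\gamma^1,\gamma^2,\gamma^3\}$ such that
\begin{equation}\label{junction}
\gamma^1(x)=\gamma^2(x)=\gamma^3(x)\quad\text{and}\quad\tau^1(x)+\tau^2(x)+\tau^3(x)=0\qquad\text{for }x\in\{0,1\}.
\end{equation}
Its \emph{junctions} are $P^1:=\gamma^i(0)$ and $P^2:=\gamma^i(1)$. We put $d(\Gamma):=|P^2-P^1|$ and $F(\Gamma):=\sum_iF(\gamma^i)$.
\end{defn}

The second condition in~\eqref{junction} says exactly that the tangents form angles of $120$ degrees. Intersections and self--intersections are allowed, and so is $P^1=P^2$.

\begin{prob}\label{problem}
Minimize $F$ among all Theta--networks.
\end{prob}

Since $F_\alpha(\Gamma)=\sqrt\alpha\,F(\sqrt\alpha\,\Gamma)$, a solution gives, after a dilation, a minimizer of $F_\alpha$ for each $\alpha>0$.

\subsection*{Upper bound on the energy}

The standard double bubble $\mathcal B$ of radius $1$ consists of two circular arcs of radius $1$ and length $4\pi/3$, together with their common chord of length $\sqrt3$. It is a planar Theta--network, and
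\begin{equation}\label{bubble}
F(\mathcal B)=\frac{16\pi}{3}+\sqrt3<18.5\,.
\end{equation}

\section{Existence of minimizers}\label{existence}

\subsection*{An estimate on the chord}

\begin{lem}\label{chord}
Let $\gamma$ be a curve with length $L$, elastic energy $E$ and endpoints at distance $d$. Then
\begin{equation}\label{chordeq}
d\geq\frac\pi4L-\frac{1}{\pi^3}L^2E\qquad\text{and}\qquad F(\gamma)\geq\pi^2-\frac{\pi^3d}{L^2}\,.
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{parabola}
\cos t\geq\frac\pi4-\frac{t^2}{\pi}\qquad\text{for }t\in[0,\pi].
\end{equation}
Indeed, the derivative of $\cos t+t^2/\pi$ is $2t/\pi-\sin t$, which is negative on $(0,\pi/2)$ and positive on $(\pi/2,\pi]$, and equality holds in~\eqref{parabola} at $t=\pi/2$.

Parametrize $\gamma$ by arclength on $[0,L]$. Choose a point $s_0$ at which the continuous function $s\mapsto\int_0^s|k|$ equals its mean value. Then $\theta(s):=\int_{s_0}^s|k|$ has mean zero and $\theta'=|k|$. Moreover $\angle(\tau(s),\tau(s_0))\leq|\theta(s)|$ by~\eqref{angle}. Hence~\eqref{parabola} and~\eqref{wirt} give
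\[
d\geq\langle\gamma(L)-\gamma(0),\tau(s_0)\rangle
=\int_0^L\cos\angle\big(\tau(s),\tau(s_0)\big)\ds
\geq\frac\pi4L-\frac1\pi\int_0^L\theta^2\ds
\geq\frac\pi4L-\frac{L^2E}{\pi^3}\,.
\]
This is the first inequality. Solving it for $E$, we obtain
\[
F(\gamma)=L+E\geq L+\frac{\pi^4}{4L}-\frac{\pi^3d}{L^2}\geq\pi^2-\frac{\pi^3d}{L^2}\,.\qedhere
\]
\end{proof}

\subsection*{Separation of the junctions}

\begin{prop}\label{separation}
Every Theta--network $\Gamma$ satisfies
\[
d(\Gamma)\geq\frac{2\pi^2-F(\Gamma)}{2\pi^3F(\Gamma)^2}\,.
\]
\end{prop}

\begin{proof}
Let $v:=P^2-P^1$, and call $\gamma^i$ \emph{short} if $L(\gamma^i)\leq1/F(\Gamma)$. By~\eqref{CS}, a short curve has $\int_{\gamma^i}|k|\ds\leq1<\pi/3$. By~\eqref{angle}, it therefore satisfies
\[
\langle v,\tau^i(0)\rangle=\int_{\gamma^i}\langle\tau^i,\tau^i(0)\rangle\ds>\frac{L(\gamma^i)}{2}\geq\frac{|v|}{2}\,.
\]
If two curves, say $\gamma^1$ and $\gamma^2$, were short, we would get the contradiction
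\[
|v|<\langle v,\tau^1(0)+\tau^2(0)\rangle=-\langle v,\tau^3(0)\rangle\leq|v|\,.
\]
So at least two curves are longer than $1/F(\Gamma)$. Adding the second inequality of~\eqref{chordeq} for these two curves gives $F(\Gamma)\geq2\pi^2-2\pi^3F(\Gamma)^2d(\Gamma)$, as claimed.
\end{proof}

\subsection*{Existence}

\begin{thm}\label{main}
For every $n\geq2$, the functional $F$ attains its infimum among Theta--networks in $\R^n$. The two junctions of every minimizer are distinct.
\end{thm}

\begin{proof}
Let $\Gamma_j=\{\gamma^1_j,\gamma^2_j,\gamma^3_j\}$ be a minimizing sequence. By~\eqref{bubble} we may assume $F(\Gamma_j)\leq19$. Since $19<2\pi^2$, Proposition~\ref{separation} provides $\delta>0$ such that
\[
\delta\leq d(\Gamma_j)\leq L(\gamma^i_j)\leq19\qquad\text{for all }i,j.
\]
Translate the first junction to the origin and parametrize each curve on $[0,1]$ with constant speed. Then
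\[
|\partial_x\gamma^i_j|\equiv L(\gamma^i_j)\leq19\,,\qquad\int_0^1|\partial_x^2\gamma^i_j|^2\dx=L(\gamma^i_j)^3E(\gamma^i_j)\leq19^4\,.
\]
Along a subsequence, each $\gamma^i_j$ thus converges weakly in $H^2$ and strongly in $C^1$ to a map $\gamma^i$. This map has constant speed $\lim_jL(\gamma^i_j)\geq\delta$, so it is a curve, and the conditions~\eqref{junction} pass to the limit. Hence $\Gamma=\{\gamma^1,\gamma^2,\gamma^3\}$ is a Theta--network. As the lengths converge and the $L^2$ norm is weakly lower semicontinuous,
\[
F(\Gamma)=\sum_{i=1}^3\Big(\frac{1}{L(\gamma^i)^3}\int_0^1|\partial_x^2\gamma^i|^2\dx+L(\gamma^i)\Big)\leq\liminf_{j\to\infty}F(\Gamma_j)\,.
\]
Thus $\Gamma$ is a minimizer. The last assertion follows from~\eqref{bubble} and Proposition~\ref{separation}.
\end{proof}

\begin{rem}
The relaxed functional $\overline F$ of~\cite{DNP} equals $F$ on Theta--networks, equals the sum of the two energies on certain pairs of drops, and is $+\infty$ otherwise. By Lemma~\ref{chord} with $d=0$, a pair of drops has energy at least $2\pi^2>F(\mathcal B)$. So we also recover the fact that $\overline F$ has minimizers and that all of them are Theta--networks.
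\end{rem}

\section{Properties of minimizers}\label{properties}

For $n=2$, smoothness and injectivity of the curves of a minimizer are proved in~\cite[Section 4]{DNP}. Smoothness follows from a standard bootstrap (compare~\cite{DP,M,GM}), which we include for completeness.

\begin{prop}
Each curve of a minimizer, parametrized by arclength, is of class $C^\infty$ up to its endpoints.
\end{prop}

\begin{proof}
Let $\gamma:[0,L]\to\R^n$ be such a curve and let $\eta\in C^\infty_c((0,L);\R^n)$. For small $|\varepsilon|$, replacing $\gamma$ with $\gamma+\varepsilon\eta$ gives another Theta--network. Therefore
\[
0=\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}F(\gamma+\varepsilon\eta)=\int_0^L\Big(2\langle\gamma'',\eta''\rangle+(1-3|\gamma''|^2)\langle\gamma',\eta'\rangle\Big)\ds\,.
\]
Hence $2\gamma'''=(1-3|\gamma''|^2)\gamma'+c$ in the sense of distributions, for some $c\in\R^n$. The right-hand side is integrable, so $\gamma\in C^2([0,L])$. The same equation shows that $\gamma\in C^m([0,L])$ implies $\gamma\in C^{m+1}([0,L])$ for all $m\geq2$.
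\end{proof}

The proof of injectivity in~\cite{DNP} combines Fenchel's theorem with the energy of the ``Figure Eight''. We follow the same plan, with two applications of Lemma~\ref{chord} in place of that value.

\begin{prop}\label{injective}
If $\Gamma$ is a Theta--network with $F(\Gamma)\leq18.5$, in particular if $\Gamma$ is a minimizer, then each of its curves is injective.
\end{prop}

\begin{proof}
The numerical inequalities below use only $\pi>3.14$. Write $d=d(\Gamma)$, and suppose that $\gamma^1(a)=\gamma^1(b)$ for some $a<b$. By Lemma~\ref{chord}, the drop $\gamma^1|_{[a,b]}$ has energy at least $\pi^2$. The rest of $\gamma^1$ joins $P^1$ to $P^2$, so it has length at least $d$. Thus
\begin{equation}\label{budget}
F(\gamma^2)+F(\gamma^3)+d\leq18.5-\pi^2<8.7\,.
\end{equation}
For $i=2,3$, the first inequality of~\eqref{chordeq} and~\eqref{CS} now give
\[
d\geq\Big(\frac\pi4-\frac{8.7^2}{4\pi^3}\Big)L(\gamma^i)\geq\frac16L(\gamma^i)\,,
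\]
and consequently
\[
F(\gamma^i)+\frac d2\geq E(\gamma^i)+\frac{13}{12}L(\gamma^i)\geq2\sqrt{\frac{13}{12}}\int_{\gamma^i}|k|\ds\,.
\]
Summing over $i=2,3$ and using Lemma~\ref{fenchel}, we see that the left-hand side of~\eqref{budget} is at least $\frac{8\pi}{3}\sqrt{13/12}>8.7$, a contradiction.
\end{proof}

\section{Generalized Theta--networks}\label{general}

As in~\cite{DNP,DP}, one may prescribe at both junctions of a planar network three angles $0<\alpha_1\leq\alpha_2\leq\alpha_3$ with sum $2\pi$. Only the notion of short curve has to change: we now require $L(\gamma^i)\leq c/F(\Gamma)$ with $c:=(\alpha_1/4)^2$. For such a curve, \eqref{CS} and~\eqref{angle} give $\langle v,\tau^i(0)\rangle\geq L(\gamma^i)\cos(\alpha_1/4)$, so that $v\neq0$ and $\angle(v,\tau^i(0))\leq\alpha_1/4$. Any two initial tangents form an angle of at least $\alpha_1$, so again at most one curve is short. It follows that
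\[
F(\Gamma)\geq2\pi^2-2\pi^3c^{-2}F(\Gamma)^2d(\Gamma)\,,
\]
and the proof of Theorem~\ref{main} shows that \emph{the infimum is attained whenever it is less than $2\pi^2$}.

The competitor used in~\cite{DP} is a segment together with two circular arcs meeting it at angles $\alpha_1$ and $\alpha_2$. If the segment has length $2$, the arcs have lengths $2\alpha_i/\sin\alpha_i$ and elastic energies $2\alpha_i\sin\alpha_i$. The best dilation of a network with total elastic energy $E$ and total length $L$ has energy $2\sqrt{EL}$. Hence a minimizer exists if
\[
\big(\alpha_1\sin\alpha_1+\alpha_2\sin\alpha_2\big)\Big(1+\frac{\alpha_1}{\sin\alpha_1}+\frac{\alpha_2}{\sin\alpha_2}\Big)<\frac{\pi^4}{4}\,.
\]
For unequal angles the sharp constant for drops gives more: our condition fails at $\alpha_1=\alpha_2=3\pi/4$, a case covered in~\cite{DP}.

\appendix

\section{An estimate on the total curvature}

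The following lemma is used only in Proposition~\ref{injective}. It is a case of Fenchel's theorem for curves with corners, and we prove it by the hemisphere argument found in Horn's note~\cite{H}.

\begin{lem}\label{fenchel}
In every Theta--network, $\int_{\gamma^2}|k|\ds+\int_{\gamma^3}|k|\ds\geq4\pi/3$.
\end{lem}

\begin{proof}
Suppose not. The paths $\tau^2$ and $-\tau^3$ on the unit sphere start at distance $\pi/3$ from each other and end at distance $\pi/3$ from each other. Adding two geodesic arcs, we obtain a closed path of length less than $2\pi$. Let $u$ and $w$ divide it into two parts of equal length. Every point $z$ of the path satisfies $\angle(z,u)+\angle(z,w)<\pi$, and hence $\langle z,u+w\rangle=\cos\angle(z,u)+\cos\angle(z,w)>0$. This leads to the contradiction
\[
0<\int_{\gamma^2}\langle\tau^2,u+w\rangle\ds=\langle P^2-P^1,u+w\rangle=\int_{\gamma^3}\langle\tau^3,u+w\rangle\ds<0\,.\qedhere
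\]
\end{proof}

\end{document}
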